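\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{condition}{Condition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Gb}{\overline G}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathfrak B}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bp}{\mathbf p}
\newcommand{\bN}{\mathbf N}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\bchi}{\boldsymbol\chi}

\begin{document}

\title{\bf Inverse Problems for Semilinear Stochastic Hyperbolic Equations
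from One Sample Path with Unobserved Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a semilinear wave equation with multiplicative Brownian noise when only one
realization of its lateral Cauchy data is available and the noise is not observed.
Under a generic condition at one boundary point, an arbitrarily short nonzero piece of this
record determines the Taylor series of the wave speed, the noise coefficient and the
nonlinearity, up to an unavoidable two-parameter equivalence. For real-analytic media, under a
convexity condition, one record determines simultaneously the medium, the path of the noise and
an arbitrary smooth source, provided the wave does not fall silent at that point. This proviso
is automatic in the presence of a forcing term. For smooth media we prove H\"older stability in
recovering the noise together with the source, the speed or the potential. This carries the
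Bukhgeim--Klibanov method over to stochastic hyperbolic equations. All statements are pathwise,
and the exceptional null set does not depend on the unknowns.
\end{abstract}

\noindent{\bf Keywords}. Semilinear stochastic hyperbolic equations, single sample path,
unobserved noise, inverse source and coefficient problems, Carleman estimate.

\section{Introduction}

Let $T>0$, and let $W$ be a one-dimensional standard Brownian motion. Let $G\subset\R^n$,
$n\ge2$, be a bounded connected open set with smooth boundary $\Gamma$, and let
$\Gamma_0\subset\Gamma$ be open. Put $Q=(0,T)\times G$, $\Sigma=(0,T)\times\Gamma$ and
$\Sigma_0=(0,T)\times\Gamma_0$. We write $\rho$ for the distance to $\Gamma$ and
$\partial_\nu=-\partial_\rho$ near $\Gamma$. A smooth function is \emph{flat} at a point if all
its derivatives, including that of order zero, vanish there.

A \emph{medium} is a triple $m=(c,a,F)$ of real functions, with $c,a\in C^\infty(\Gb)$, $c>0$
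and $F=F(x,\sigma)\in C^\infty(\Gb\times\R)$. It is \emph{analytic} if these functions extend
real-analytically to neighborhoods of their domains. Consider
\begin{equation}\label{eq}
\left\{\begin{aligned}
&du_t=\N(u)\,dt+au\,dW(t)&&\text{in }Q,\\
&u(0)=u_0,\quad u_t(0)=0&&\text{in }G,
\end{aligned}\right.
\qquad \N(u)=c\Delta u+F(x,u).
\end{equation}
The function $u_0$ is the \emph{source}. No boundary condition is imposed.

We read \eqref{eq} one path at a time. Let $w\in C[0,T]$ with $w(0)=0$. A \emph{solution for
$(m,w)$} is a function $u\in C^1([0,T];C^\infty(\Gb))$ with $u_t(0)=0$ such that
\begin{equation}\label{path}
p:=u_t-wau\in C^1([0,T];C^\infty(\Gb)),\qquad p_t=\N(u)-wau_t .
\end{equation}
If an It\^o solution of \eqref{eq} has sample paths in $C^1([0,T];C^\infty(\Gb))$, then by
It\^o's formula almost every sample path is a solution for $(m,W(\cdot,\omega))$. The typical
case is that of a bounded wave with smooth data in a larger smooth medium, restricted to $G$.
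The \emph{record} of $u$ is the pair $(u|_\Sigma,\partial_\nu u|_{\Sigma_0})$.

We call $w$ \emph{irregular} if it is H\"older continuous and is of class $C^1$ on no interval.
Almost every Brownian path is irregular. Given $\gamma\in(\frac12,1)$, it also satisfies, for
some $r_0>0$ (see \cite{HP}),
\begin{equation}\label{osc}
\operatorname{osc}_Jw\ge r_0|J|^\gamma\quad\text{for every interval }J\subset[0,T].
\end{equation}

L\"u and Wang \cite{LW} motivate the inverse source problem for such equations by the task of
finding the internal structure of the Sun from the motion of its surface. In that task there is
one realization of the data, nobody observes the noise, and the medium is itself unknown. This
leads to the following problem.

\begin{problem}\label{prob}
Determine the source $u_0$, the medium $m$ and the path $w$ from one record.
\end{problem}

There is an obstruction. For $\lambda\ne0$ and $\kappa\in\R$, the pair
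\begin{equation}\label{gauge}
m'=(c,\ \lambda a,\ F+\kappa a\sigma),\qquad w'(t)=\lambda^{-1}(w(t)-\kappa t)
\end{equation}
has the same solutions as $(m,w)$. We call such pairs \emph{equivalent}. If both paths have the
quadratic variation of Brownian motion, then $\lambda=\pm1$. The constant $\kappa$ cannot be
found in finite time, by the Cameron--Martin theorem.

We use two conditions. They are imposed on the true medium only.

\begin{condition}\label{conA}
At the point $y_0\in\Gamma_0$:
(i) $a\neq0$, and the normal and tangential components of $\nabla a$ are both nonzero;
(ii) $\nabla a$ and $\nabla(c|\nabla a|^2)$ are linearly independent.
\end{condition}

\begin{condition}\label{conB}
There is a positive $\psi\in C^\infty(\Gb)$ without critical points whose Hessian in the metric
$g=c^{-1}dx^2$ is at least $2g$, such that $\{\partial_\nu\psi\ge0\}\subset\Gamma_0$ and
$T^2>\max\psi$.
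\end{condition}

For given $c$ and $y_0$, Condition \ref{conA} holds for an open dense set of $a$. On the unit
disk with $c=1$ and $a=2+x_1^2+2x_2^2$, it holds at all but four boundary points. Condition
\ref{conB} is the usual convexity hypothesis for Carleman estimates. For $c=1$ one can take
$\psi=|x-x_0|^2$ with $x_0\notin\Gb$.

Our main result, Theorem \ref{thmMain}, solves Problem \ref{prob} up to \eqref{gauge} for
analytic media and smooth sources. It rests on Theorem \ref{thmLocal}, which determines the
Taylor series of a smooth medium from an arbitrarily small piece of the record. Theorem
\ref{thmStab} treats smooth media and gives H\"older stability for the noise together with any
one of the source, the speed and the potential. In each theorem the competing medium, source and
path may be chosen after the record has been seen.

The proofs use three ideas. First, a relation that holds along an irregular path can be
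differentiated separately in the direction of the drift and in the direction of the noise. This
principle goes back to Norris \cite{No}; see \cite{HP,FS} for pathwise forms. The Lie brackets of
the two directions produce $c|\nabla a|^2$, as in bilinear control theory \cite{DN,Po}. Second,
two paths that produce the same record differ, after rescaling, by a drift which does not depend
on $x$. We read this drift at one boundary point and take brackets that do not affect that
point. Third, a Wronskian of Darboux type replaces the time derivative in the method of
Bukhgeim and Klibanov \cite{BK,IY}. The passage from boundary Taylor series to analytic media
follows Kohn and Vogelius \cite{KV}.

\smallskip
{\bf Comparison with \cite{LW,Zh,Lu,LZ,DL}}.
These works determine or reconstruct sources and states of stochastic hyperbolic equations with
known coefficients; see also the survey \cite{LWb}. Their data are random variables, known for
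almost every $\omega$, and the solutions being compared are driven by the same Brownian motion.
In particular, the Tikhonov functional of \cite{LW} contains the stochastic integral against the
noise that produced the data. Here one $\omega$ is given and the noise is an unknown. L\"u and
Zhang \cite[Section 2]{LZ} raised the question of global uniqueness and stability in inverse
coefficient problems for stochastic equations. Theorems \ref{thmCar} and \ref{thmStab} answer it
for \eqref{eq}.

\smallskip
{\bf Comparison with \cite{Fe,KL,Mo,MZ,LLL}}.
For deterministic waves, the simultaneous recovery of speed and source from one passive
measurement is known in one dimension \cite{Fe}, for classes of piecewise constant speeds
\cite{KL}, and when the two unknowns are tied by a relation or an inequality \cite{Mo,MZ}. It
fails in general if the nonlinearity is unknown \cite{LLL}. Theorem \ref{thmMain} assumes no
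relation between the unknowns, and it is false without noise (Example \ref{ex1}).

\smallskip
{\bf Comparison with \cite{HLOS,ASS}}.
In \cite{HLOS} one realization of a space-time white noise source, observed for infinite time,
determines a metric. In \cite{ASS} one known random input identifies an element of a
finite-dimensional class. Our noise is a single unknown function of time, the observation time
is finite, and the unknowns range over infinite-dimensional classes.

\begin{remark}
Our equation is less general than that of \cite{LW}. The principal part is isotropic, the medium
is deterministic and independent of time, and $F$ does not involve derivatives of $u$. We also
need solutions that are smooth in $x$ up to the boundary, which in general excludes reflecting
walls.
\end{remark}

Section \ref{secCar} contains the pathwise Carleman argument, and Section \ref{secLoc} the local
determination. Uniqueness is proved in Section \ref{secMain} and stability in Section
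\ref{secStab}. Section \ref{secEx} shows what fails when the noise or Condition \ref{conA} is
removed.

\section{Carleman estimate along one sample path}\label{secCar}

In this section we compare two solutions whose driving paths are known to be close.

\begin{condition}\label{conC}
For $j=1,2$, the function $u^j$ is a solution for the medium $(c_j,a,F+q_j(x)\sigma)$ and the
path $w_j$, with source $u_0^j$. For some $\alpha\in(0,1)$ and $M>0$,
\[
|w_j|_{C^\alpha[0,T]}+|u^j|_{C^1([0,T];C^6(\Gb))}+|c_j|_{C^6(\Gb)}+|q_j|_{C^6(\Gb)}\le M .
\]
Moreover, one of the following holds:
\begin{itemize}
\item[(S)] $c_1=c_2$ and $q_1=q_2$;
\item[(C)] $u_0^1=u_0^2$, $q_1=q_2$, and $\Delta u_0^1$ has no zero in $\Gb$;
\item[(P)] $u_0^1=u_0^2$, $c_1=c_2$, and $u_0^1$ has no zero in $\Gb$.
\end{itemize}
\end{condition}

Put
\begin{align*}
\delta&=|u^1-u^2|_{C(\Sigma)}+|\partial_\nu(u^1-u^2)|_{C(\Sigma_0)},\\
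\mathsf d&=|u_0^1-u_0^2|_{L^2(G)}+|c_1-c_2|_{L^2(G)}+|q_1-q_2|_{L^2(G)}.
\end{align*}
Here and in Section \ref{secStab}, $C$ and $\tau\in(0,1]$ are constants that may change from line
to line. They depend on $M$, $\alpha$ and the data with index $1$, but not otherwise on the data
with index $2$.

\begin{theorem}\label{thmCar}
Assume Condition \ref{conC}, and Condition \ref{conB} for $c_1$. Then
\[
\mathsf d\le C\big(\delta+|w_1-w_2|_{C[0,T]}\big)^\tau .
\]
\end{theorem}

Choose $\beta\in(0,1)$ and $T'<T$ with $\beta T'^2>\max\psi$, and put
$P=\partial_t^2-c_1\Delta$. We need the following known estimate. It is usually stated for the
Laplace--Beltrami operator, which differs from $c_1\Delta$ by a first-order term that is absorbed
for large $s$.

\begin{lemma}[{\cite[Chapter 4]{BY}}]\label{lemBY}
Let $\varphi=\exp(\mu_0(\psi-\beta t^2))$ with $\mu_0$ fixed and large enough. For all large $s$
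and all $v\in H^2((-T,T)\times G)$ that vanish on $(-T,T)\times\Gamma$ and near $t=\pm T$,
\[
\int_{-T}^T\!\int_Ge^{2s\varphi}\big(s|\nabla_{t,x}v|^2+s^3|v|^2\big)
\le C\int_{-T}^T\!\int_Ge^{2s\varphi}|Pv|^2
+Cs\int_{-T}^T\!\int_{\Gamma_0}e^{2s\varphi}|\partial_\nu v|^2 .
\]
\end{lemma}

We also use interpolation: a function bounded in $C^{k,\alpha}$ whose supremum is at most
$\varepsilon\le1$ has $C^k$ norm at most $C\varepsilon^\tau$.

\begin{proof}[Proof of Theorem \ref{thmCar}]
We may assume that $\varepsilon_0:=\delta+|w_1-w_2|_{C[0,T]}\le1$.

\emph{Step 1. Removing the noise.} Let $u$ be a solution for $((c,a,F),w)$. For each $x$, solve
the linear system
\[
Y_t=r+waY,\qquad r_t=-waY_t,\qquad Y(0)=1,\quad r(0)=i .
\]
This is the pathwise form of $dY_t=aY\,dw$. The functions $Y$, $Y_t$ and their $x$-derivatives
are locally Lipschitz functions of $w\in C[0,T]$. Differentiation shows that
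$\operatorname{Im}(\overline Yr)=1$. Hence $|Y|$ is bounded below, locally uniformly in $w$. Put
\[
\zeta=u/Y,\qquad \eta=Yu_t-Y_tu=Yp-ru,\qquad k=Y_t/Y .
\]
From \eqref{path} we obtain
\begin{equation}\label{wr}
\zeta_t=\eta/Y^2,\qquad \eta_t=Y\N(u).
\end{equation}
Thus $\zeta$ and $\eta$ are twice continuously differentiable in $t$, although $u$ in general is
not. Differentiating \eqref{wr}, and using $u_t=\eta/Y+ku$ and $c\Delta u=\eta_t/Y-F$, we find
\begin{align}
\zeta_{tt}-c\Delta\zeta&=-2k\zeta_t+cY^{-1}[\Delta,Y]\zeta+Y^{-1}F,\label{zeta}\\
\eta_{tt}-c\Delta\eta&=2k\eta_t+cY[\Delta,Y^{-1}]\eta+cY[\Delta,k]u+F_\sigma\eta
+Y_t(uF_\sigma-F).\label{eta}
\end{align}
Here $F$ and $F_\sigma$ are evaluated at $(x,u)$, and the commutators are first-order operators.
Also
\begin{equation}\label{volt}
u=Y\Big(u_0+\int_0^t\eta Y^{-2}\,dt'\Big),\qquad \eta(0)=-iu_0,\qquad \eta_t(0)=\N(u_0).
\end{equation}

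\emph{Step 2. A differential inequality.} Apply Step 1 to each $u^j$, with its own medium and
path. Put $\mu=|c_1-c_2|+|q_1-q_2|$.

In case (S), let $\xi=e^{it}(\zeta^1-\zeta^2)$. Then $\xi(0)=u_0^1-u_0^2$ and $\xi_t(0)=0$. In
cases (C) and (P), let $\xi=\eta^1-\eta^2$. Then $\xi(0)=0$ and
$\xi_t(0)=(c_1-c_2)\Delta u_0^1+(q_1-q_2)u_0^1$. In every case $\mu\le C|\xi_t(0)|$ pointwise.
Subtracting the two equations \eqref{zeta}, or the two equations \eqref{eta} and using
\eqref{volt}, gives
\begin{equation}\label{ineq}
|P\xi|\le C\Big(|\xi|+|\nabla_{t,x}\xi|+\int_0^t(|\xi|+|\nabla\xi|)\,dt'+\mu+\varepsilon_0\Big).
\end{equation}
By \eqref{path}, \eqref{wr} and Condition \ref{conC}, $u_t^j$ and $\nabla u^j_t$ are bounded in
$C^\alpha(\overline Q)$, and $\xi$ is bounded in $C^{2,\alpha}(\overline Q)$. Interpolation gives
\[
|\xi|_{C^2(\Sigma)}+|\partial_\nu\xi|_{C(\Sigma_0)}\le C\varepsilon,\qquad
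\varepsilon:=\varepsilon_0^\tau .
\]
Extend $\xi|_\Sigma$ to a function $E$ that is constant along normals near $\Gamma$, and cut it
off in $\rho$. Then $|E|_{C^2(\overline Q)}\le C\varepsilon$. Let $\vartheta(t)$ be a smooth
function equal to $1$ on $[0,T']$ and to $0$ near $T$, and put $v=\vartheta(\xi-E)$. Extend $v$ to
$t<0$, evenly in case (S) and oddly otherwise. The extension satisfies the hypotheses of Lemma
\ref{lemBY}.

\emph{Step 3. The weighted estimate.} For $0\le t\le T'$, $v$ satisfies \eqref{ineq} with
$\varepsilon$ in place of $\varepsilon_0$. For $t\ge T'$ we have $|Pv|\le C$ and $\varphi\le1$.
Since $\varphi$ decreases in $t>0$,
\[
\int_0^Te^{2s\varphi}\Big(\int_0^t|f|\,dt'\Big)^2dt\le T^2\int_0^Te^{2s\varphi}|f|^2\,dt .
\]
Thus Lemma \ref{lemBY} absorbs the terms of \eqref{ineq} that contain $v$, and for large $s$,
\begin{equation}\label{car}
\int_Qe^{2s\varphi}\big(s|\nabla_{t,x}v|^2+|Pv|^2\big)
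\le C\int_Qe^{2s\varphi}\mu^2+Ce^{2s}+Ce^{Cs}\varepsilon^2 .
\end{equation}
Multiply $Pv$ by $c_1^{-1}e^{2s\varphi}\overline{v_t}$, take the real part, and integrate over
$Q$. Since $v_t=0$ on $\Sigma$, this shows that
\[
A:=\int_Ge^{2s\varphi(0,x)}|\nabla_{t,x}v(0,x)|^2\,dx
\]
is at most $C$ times the left side of \eqref{car}. On the other hand,
$\int_0^Te^{2s(\varphi(t,x)-\varphi(0,x))}dt\le Cs^{-1/2}$ and
$\mu\le C(|v_t(0)|+\varepsilon)$. So the first term on the right of \eqref{car} is at most
$Cs^{-1/2}A+Ce^{Cs}\varepsilon^2$, and the term containing $A$ can be absorbed.

As $\psi>0$, there is $d_0>0$ with $\varphi(0,x)\ge1+d_0$. Poincar\'e's inequality now gives
$\mathsf d^2\le Ce^{-2d_0s}+Ce^{Cs}\varepsilon^2$ for all large $s$. Optimizing in $s$ completes
the proof.
\end{proof}

\section{A local result in determining the medium and the noise}\label{secLoc}

\begin{theorem}\label{thmLocal}
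Let $u^j$ be a solution for $(m_j,w_j)$, $j=1,2$, with $w_1$ irregular. Suppose that $u^1=u^2$ and
$\partial_\nu u^1=\partial_\nu u^2$ on a neighborhood of $(t_0,y_0)$ in $\Sigma_0$. Assume that
$m_1$ satisfies Condition \ref{conA} at $y_0$ and that $u^1(t_0,y_0)\ne0$.

Then, after $(m_2,w_2)$ is replaced by an equivalent pair, there is an open interval $I\ni t_0$
on which $w_2-w_1$ is constant. Moreover, for $t\in I$, the functions $c_1-c_2$, $a_1-a_2$ and
$u^1(t)-u^2(t)$ are flat at $y_0$, and $F_1-F_2$ is flat at $(y_0,u^1(t,y_0))$.
\end{theorem}

\subsection{Relations that hold along the path}\label{secRel}

Let $u^j$ be a solution for $(m_j,w_j)$, with $w:=w_1$ irregular. Suppose that $w_2-w_1$ is $C^1$
on an open interval $I$, with derivative $\theta$. Bold letters denote pairs, such as
$\bu=(u^1,u^2)$ and $\ba=(a_1,a_2)$, and operations on pairs act componentwise. By \eqref{path},
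$\bp:=\bu_t-w\ba\bu$ is $C^1$ on $I$, and
\begin{equation}\label{pt}
\bp_t=\big(\N_1(u^1),\ \N_2(u^2)+\theta a_2u^2\big)-w\ba\bu_t .
\end{equation}
We work in one of two situations. In each we define a pair $\bchi$ and a scalar function $\Theta$
of $\bphi=(\phi^1,\phi^2)\in C^\infty(\Gb)^2$.
\begin{itemize}
\item[(A)] $\theta=0$. Put $\Theta=0$ and $\bchi=\ba$.
\item[(B)] There is $y_1\in\Gamma$ such that $a_1(y_1)=a_2(y_1)=:a_*\neq0$ and
$u^1(t,y_1)=u^2(t,y_1)\ne0$ for $t\in I$. Put
\[
\Theta(\bphi)=\frac{\N_1(\phi^1)-\N_2(\phi^2)}{a_2\phi^2}(y_1),\qquad
\bchi=\ba(\ba-a_*)^3 ,
\]
and consider only those $\bphi$ with $\phi^2(y_1)\ne0$.
\end{itemize}
In (B) the two components of $\bp$ agree at $y_1$. So in both situations \eqref{pt} gives
$\theta(t)=\Theta(\bu(t))$. In (B), $\Theta$ involves only derivatives of order at most two at
$y_1$, and those of $\bchi$ vanish. So in both situations
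\begin{equation}\label{inv}
\Theta(e^{\bchi\bb}\bphi)=\Theta(\bphi)\qquad\text{for every }\bb\in C^\infty(\Gb)^2 .
\end{equation}
Put $\bN(\bphi)=\big(\N_1(\phi^1),\ \N_2(\phi^2)+\Theta(\bphi)a_2\phi^2\big)$.

An \emph{observable} is a function of two pairs $(\bphi,\bv)$ that depends on finitely many of
their derivatives at finitely many points of $\Gb$, smoothly on those of $\bphi$ and polynomially
on those of $\bv$. The vector fields
\[
V=(\bv,\bN(\bphi)),\qquad K_\bb=(0,\bb\bphi),\qquad H_\bb=(\bb\bphi,-\bb\bv)
\]
act on observables by directional differentiation. Let $\I$ be the space of observables that
vanish at $(\bu(t),\bu_t(t))$ for all $t\in I$. The derivations that map $\I$ into itself form a
Lie algebra $\mathfrak g$.

\begin{lemma}\label{lemSplit}
$V$ and $K_\ba$ belong to $\mathfrak g$.
\end{lemma}

\begin{proof}
Let $O\in\I$, and put $\widehat O(t,s)=O(\bu(t),\bp(t)+s\ba\bu(t))$. This function is $C^1$, it is
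a polynomial in $s$, and $\widehat O(t,w(t))=0$. If $\partial_s\widehat O(t,w(t))$ were nonzero at
some $t$, the implicit function theorem would make $w$ of class $C^1$ near $t$. Hence
$K_\ba O\in\I$. By iteration, all $s$-derivatives of $\widehat O$ vanish at $s=w(t)$, so
$\widehat O\equiv0$. By \eqref{pt}, $(\partial_t\widehat O)(t,w(t))$ is the value of $VO$ at
$(\bu(t),\bu_t(t))$. Therefore $VO\in\I$.
\end{proof}

Let $\B$ be the vector space of all $\bb\in C^\infty(\Gb)^2$ with $K_\bb\in\mathfrak g$. Put
$\E(\bb,\bb')=\bc\,\nabla\bb\cdot\nabla\bb'$.

\begin{lemma}\label{lemAlg}
We have $\ba,\bchi\in\B$. If $\bb,\bb'\in\B$, then $H_\bb\in\mathfrak g$, $\bb\bb'\in\B$ and
$\bchi^2\E(\bb,\bb')\in\B$.
\end{lemma}

\begin{proof}
Direct computation gives $[K_\bb,V]=H_\bb$ and $[H_\bb,K_{\bb'}]=2K_{\bb\bb'}$. With Lemma
\ref{lemSplit}, this proves all the assertions except the last.

Let $\bb$ be a smooth multiple of $\bchi$. The flow of $H_\bb$ is
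$(e^{s\bb}\bphi,e^{-s\bb}\bv)$. Hence $[H_\bb,[H_\bb,V]]$ is the second derivative at $s=0$ of
$(e^{-2s\bb}\bv,\ e^{s\bb}\bN(e^{s\bb}\bphi))$. We have
\[
e^{sb}\Delta(e^{sb}\phi)=e^{2sb}\big(\Delta\phi+2s\nabla b\cdot\nabla\phi+s\phi\Delta b
+s^2|\nabla b|^2\phi\big).
\]
Together with \eqref{inv}, this yields
\[
[H_\bb,[H_\bb,V]]=Z(\bb^2)-2K_{\E(\bb,\bb)},
\]
where $Z$ is the linear map
\[
Z(\mathbf f)=\big(4\mathbf f\bv,\ \ 4\mathbf f\bc\Delta\bphi
+4\bc\nabla\mathbf f\cdot\nabla\bphi+2\bc\bphi\Delta\mathbf f+\mathbf f\,\mathbf n(\bphi)\big).
\]
The term $\mathbf n(\bphi)$ collects the contributions of $F_1$, $F_2$ and $\Theta$, and it does
not depend on $\bb$. The fields $H_\bb$ commute. Polarization therefore gives, for multiples
$\bb,\bb'$ of $\bchi$,
\[
[H_\bb,[H_{\bb'},V]]=Z(\bb\bb')-2K_{\E(\bb,\bb')}.
\]
Now let $\bb,\bb'\in\B$. Apply this formula to $(\bchi\bb,\bchi\bb')$ and to
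$(\bchi,\bchi\bb\bb')$, and subtract. The terms with $Z$ cancel, and
\[
\E(\bchi\bb,\bchi\bb')-\E(\bchi,\bchi\bb\bb')=\bchi^2\E(\bb,\bb').
\]
Thus $K_{\bchi^2\E(\bb,\bb')}\in\mathfrak g$.
\end{proof}

\begin{lemma}\label{lemFlat}
Let $\Gamma_1\subset\Gamma$ be open. Suppose that $c_1-c_2$ and $a_1-a_2$ are flat on $\Gamma_1$,
and that $\chi_1\partial_\nu a_1$ has no zero there. Let $e\in\{0,1\}$. If $z=u^1-eu^2$ vanishes on
$I\times\Gamma_1$, then $z(t)$ is flat on $\Gamma_1$ for every $t\in I$.
\end{lemma}

\begin{proof}
Let $\ell\in\I$ be linear in $\bphi$ and independent of $\bv$. Then
$\ell_a(\bphi):=\ell(\ba\bphi)=H_\ba\ell$ lies in $\I$, and $V^2\ell=\ell(\bN(\bphi))$. For a
multiple $\bb$ of $\bchi$, \eqref{inv} gives
\[
H_\bb V^2\ell=\ell\big(\bc\Delta(\bb\bphi)+\bb\,\mathbf n_0(\bphi)\big),
\]
with $\mathbf n_0$ independent of $\bb$ and $\ell$. Consequently
\begin{equation}\label{comm}
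H_{\bchi\ba}V^2\ell-H_{\bchi}V^2\ell_a=\ell\big(\bc[\Delta,\ba](\bchi\bphi)\big)\in\I .
\end{equation}
Suppose that $z=O(\rho^k)$ near $I\times\Gamma_1$ for some $k\ge1$. For $y\in\Gamma_1$, apply
\eqref{comm} to $\ell(\bphi)=\partial_\rho^{k-1}(\phi^1-e\phi^2)(y)$. We obtain, at $y$,
\[
0=\partial_\rho^{k-1}\big(c_1[\Delta,a_1](\chi_1z)\big)
=2c_1\chi_1\,\partial_\rho a_1\,\partial_\rho^kz .
\]
Hence $z=O(\rho^{k+1})$, and the lemma follows by induction.
\end{proof}

\subsection{Proof of Theorem \ref{thmLocal}}

Choose an open interval $I\ni t_0$ and a neighborhood $\Gamma'$ of $y_0$ in $\Gamma_0$ such that
Condition \ref{conA} holds on $\Gamma'$, and such that on $I\times\Gamma'$ the Cauchy data agree
and $u^1\ne0$.

\emph{Step 1. The paths differ by a drift.} Comparing the two expressions for $u_t$ given by
\eqref{path}, we see that $a_1(y)w_1-a_2(y)w_2\in C^1(I)$ for each $y\in\Gamma'$. Since $w_1$ is
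irregular, $a_2/a_1$ is a nonzero constant on $\Gamma'$. After a rescaling as in \eqref{gauge}, we
have $a_1=a_2$ on $\Gamma'$ and $w_2-w_1\in C^1(I)$.

By Condition \ref{conA}(i), there is $y_1\in\Gamma'$ with $a_1(y_1)\ne a_1(y_0)$. We are then in
situation (B), and $\chi_1=\chi_2\ne0$ on a neighborhood $\Gamma_1\subset\Gamma'$ of $y_0$.

\emph{Step 2. The speed and the noise coefficient.} We show, for every $k\ge1$, that near
$\Gamma_1$,
\begin{equation}\label{ind}
c_1-c_2=O(\rho^k),\qquad b_1-b_2=O(\rho^{k+1})\quad\text{for all }\bb\in\B .
\end{equation}
For $y\in\Gamma_1$, the observables $(\phi^1-\phi^2)(y)$ and $\partial_\nu(\phi^1-\phi^2)(y)$ lie
in $\I$. Apply $H_\bb$ to them. Since $u^1\ne0$, we get $b_1-b_2=O(\rho^2)$. The choices $\bb=\ba$
and $\bb=\bchi^2\E(\ba,\ba)$ then show that $c_1=c_2$ on $\Gamma_1$. This proves \eqref{ind} for
$k=1$.

Assume \eqref{ind} for some $k$. Let $\hat c$ be the coefficient of $\rho^k$ in $c_1-c_2$, and
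let $\hat b$ be the coefficient of $\rho^{k+1}$ in $b_1-b_2$. For $\bb,\bb'\in\B$, apply
\eqref{ind} to $\bchi$ and to $\bchi^2\E(\bb,\bb')$. It follows that the two components of
$\E(\bb,\bb')$ differ by $O(\rho^{k+1})$. The coefficient of $\rho^k$ in their difference is
\begin{equation}\label{lin}
\hat c\,\nabla b_1\cdot\nabla b_1'
+(k+1)c_1\big(\hat b\,\partial_\rho b_1'+\hat b'\,\partial_\rho b_1\big)=0 .
\end{equation}
Fix $y\in\Gamma_1$. Since $\nabla\chi_1$ is parallel to $\nabla a_1$, Condition \ref{conA}(ii)
shows that the first components of $\ba$ and $\bchi^2\E(\ba,\ba)$ have independent gradients at
$y$. So some $\bb\in\B$ satisfies $\partial_\rho b_1(y)=0$ and $\nabla b_1(y)\ne0$. Taking
$\bb'=\bb$ in \eqref{lin} gives $\hat c(y)=0$. Next, $\bb=\bb'=\ba$ gives $\hat a(y)=0$, because
$\partial_\rho a_1(y)\ne0$. Finally, $\bb'=\ba$ gives $\hat b(y)=0$ for every $\bb\in\B$. This
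proves \eqref{ind} for $k+1$.

Thus $c_1-c_2$ and $a_1-a_2$ are flat on $\Gamma_1$. By Lemma \ref{lemFlat}, so is
$u^1(t)-u^2(t)$ for $t\in I$.

\emph{Step 3. The nonlinearity and the drift.} For each multi-index $\iota$, the observable
$\ell(\bphi)=\partial_x^\iota(\phi^1-\phi^2)(y_0)$ lies in $\I$ by Step 2. So does
$H_{\bchi}^kV^2\ell$ for every $k\ge0$. Hence, for $t\in I$, all derivatives of
$s\mapsto\ell(\bN(e^{s\bchi}\bu(t)))$ vanish at $s=0$. The terms with the Laplacian cancel by Step
2, and $\Theta(e^{s\bchi}\bu(t))=\theta(t)$. Put
\[
\Phi_t(x,\sigma)=F_1(x,\sigma)-F_2(x,\sigma)-\theta(t)a_1(x)\sigma .
\]
We have shown that $\Phi_t\big(x,e^{s\chi_1(x)}u^1(t,x)\big)$ is flat at $(x,s)=(y_0,0)$. Since
$\chi_1u^1\neq0$ at $y_0$, the map $(x,s)\mapsto(x,e^{s\chi_1}u^1)$ is a local diffeomorphism.
Therefore $\Phi_t$ is flat at $(y_0,u^1(t,y_0))$.

In particular, at that point $\partial_\sigma(F_1-F_2)=\theta(t)a_1(y_0)$ and
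$\partial_\sigma^2(F_1-F_2)=0$. Differentiating the first identity in $t$ and using the second, we
find that $\theta$ is a constant $\kappa$. It remains to replace $F_2$ by $F_2+\kappa a_2\sigma$
and $w_2$ by $w_2-\kappa t$. \qed

\section{A uniqueness result in determining the source and the medium}\label{secMain}

The noise enters \eqref{eq} only through $au$, so it cannot be seen locally while $u$ vanishes.
We call $t$ a \emph{silent time} of $u$ if $u(t,\cdot)$ is flat at $y_0$.

\begin{theorem}\label{thmMain}
Let $m_1,m_2$ be analytic media, and let $u^j$ be a solution for $(m_j,w_j)$ with source $u_0^j$.
Assume that $w_1$ is irregular, that $m_1$ satisfies Condition \ref{conA}, and that one of the
following holds:
\begin{itemize}
\item[(a)] $F_1(\cdot,0)\not\equiv0$;
\item[(b)] $u^1$ has at most countably many silent times.
\end{itemize}
If $u^1$ and $u^2$ have the same record, then $(m_1,w_1)$ and $(m_2,w_2)$ are equivalent. If, in
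addition, $c_1$ satisfies Condition \ref{conB}, then $u_0^1=u_0^2$.
\end{theorem}

\begin{remark}
In case (a) the source is subject to no condition. The equivalence of $(m_1,w_1)$ and $(m_2,w_2)$
needs no convexity and no lower bound on $T$, and it uses the record only near $y_0$. If only the
medium is sought, (a) and (b) may be replaced by $u^1(t_0,y_0)\ne0$ for a single $t_0$, as Step 2
below shows.
\end{remark}

\begin{proof}
\emph{Step 1. (a) implies (b).} By analyticity,
$A:=\partial_x^\iota F_1(y_0,0)\ne0$ for some $\iota$. The set of silent times is closed. Suppose
that it has an accumulation point $t_0$. Then both $u^1(t_0)$ and $u_t^1(t_0)$ are flat at $y_0$.
By \eqref{path}, at $x=y_0$ we have
\[
\partial_x^\iota p^1=A(t-t_0)+o(|t-t_0|),\qquad \partial_x^\iota(a_1u^1)=o(|t-t_0|).
\]
Hence $\partial_x^\iota u^1(t,y_0)=\frac A2(t-t_0)^2+o(|t-t_0|^2)$, which is a contradiction. So
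there are finitely many silent times.

\emph{Step 2. The medium.} Let $\Gamma'\subset\Gamma_0$ be a neighborhood of $y_0$ on which
Condition \ref{conA} holds. Let $\mathcal O$ be the open set of those $t\in(0,T)$ for which
$u^1(t)$ does not vanish identically on $\Gamma'$. If $u^1$ vanished on $I\times\Gamma'$ for an
interval $I$, then every $t\in I$ would be silent. This follows from Lemma \ref{lemFlat} with
$e=0$, applied in situation (A) to two copies of $u^1$. Hence $\mathcal O$ is dense.

Apply Theorem \ref{thmLocal} at a point of $\mathcal O\times\Gamma'$ where $u^1\ne0$. By
analyticity, we may pass to an equivalent pair for which $m_2=m_1=:(c,a,F)$. Put $D=w_2-w_1$.

\emph{Step 3. The noise.} Apply Theorem \ref{thmLocal} again, at any $t_0\in\mathcal O$ and a
suitable point of $\Gamma'$. The media are now equal and $a\ne0$ on $\Gamma'$, so the equivalence
that it provides has $\lambda=1$ and $\kappa=0$. Thus $D$ is locally constant on $\mathcal O$. By
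Lemma \ref{lemFlat} in situation (A), $u^1(t)-u^2(t)$ is flat at $y_0$ for $t\in\mathcal O$. By
continuity this holds for all $t\in[0,T]$.

Fix $\iota$, and put $f(t)=\partial_x^\iota(au^1)(t,y_0)$. By \eqref{path},
\[
\partial_x^\iota(p^1-p^2)(t,y_0)=Df,\qquad \partial_x^\iota(p^1_t-p^2_t)(t,y_0)=Df' .
\]
So $D$ is $C^1$, with $D'=0$, wherever $f\ne0$. As $\iota$ is arbitrary and $a(y_0)\ne0$, $D$ is
locally constant outside the set of silent times. The continuous function $D$ therefore has
countable range, and so $D=D(0)=0$.

\emph{Step 4. The source.} The two solutions now have the same medium and the same path. Theorem
\ref{thmCar}, in case (S) and with $\delta=0$, gives $u_0^1=u_0^2$.
\end{proof}

\section{A stability result in determining the source or a coefficient}\label{secStab}

We return to smooth media and to the notation of Section \ref{secCar}. The two paths are no longer
assumed to be close.

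\begin{theorem}\label{thmStab}
Assume Condition \ref{conC}, and Condition \ref{conB} for $c_1$. Suppose that $c_1=c_2$ and
$q_1=q_2$ near $\Gamma$, and that $w_1$ satisfies \eqref{osc}. Suppose also that for each
$t\in[0,T]$ there is $y\in\Gamma_0$ with $a(y)\,\partial_\nu a(y)\,u^1(t,y)\ne0$. Then
\[
|w_1-w_2|_{C[0,T]}+\mathsf d\le C\delta^\tau .
\]
\end{theorem}

\begin{remark}
The last hypothesis can be checked on the record. The discrepancy $\delta$ is an arbitrary
perturbation in the supremum norm. It is not required to be the trace of a function on which the
stochastic wave operator is small, as it is in \cite{LW}.
\end{remark}

\begin{proof}
By Theorem \ref{thmCar}, it suffices to estimate $w_1-w_2$, and we may assume that $\delta$ is
small. Cover $[0,T]$ by finitely many closed intervals $I$, each with a point $y\in\Gamma_0$ such
that $a\,\partial_\nu a\,u^1\ne0$ on $I\times\{y\}$. For small $\delta$, $|u^2|$ is also bounded
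below there. Fix one such pair $(I,y)$. Near $y$ the two media coincide, and we write $(c,a,F)$
for both.

\emph{Step 1. Three identities.} For either solution, put
\[
h=\frac{u_t}{au},\qquad R(u)=\frac{\N(u)}{au},\qquad S(u)=\partial_\nu R(u)
\]
near $I\times\{y\}$. By \eqref{path}, $h-w=p/(au)$ is $C^1$ in $t$, and
\begin{equation}\label{N1}
\partial_t(h-w)=R-ah^2 .
\end{equation}
Since $w$ does not depend on $x$, it follows that
\begin{equation}\label{N2}
\partial_t\partial_\nu h=S-\partial_\nu(ah^2).
\end{equation}
Finally, $u_t=p+wau$ gives
\begin{equation}\label{N3}
\partial_tS=A+wB,\qquad A=S'(u)[p],\qquad B=S'(u)[au],
\end{equation}
where $S'$ denotes the linearization of $S$. Explicitly,
\[
B=\partial_\nu\Big(\frac{c\,(2\nabla a\cdot\nabla u+u\Delta a)}{au}+F_\sigma-\frac Fu\Big).
\]
Thus, at $y$,
\begin{equation}\label{N4}
B=\frac{2c\,\partial_\nu a}{au}\,\partial_\nu^2u+\cdots,\qquad
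R=\frac{c}{au}\,\partial_\nu^2u+\cdots .
\end{equation}
The omitted terms are smooth functions of $u$, $\partial_\nu u$ and their tangential derivatives
of order at most two.

\emph{Step 2. Estimates.} Write $X^1\approx X^2$ if $|X^1-X^2|\le C\delta^\tau$ on
$I\times\{y\}$. By Condition \ref{conC}, the functions $A^j$, $B^j$ and $h^j-w_j$ are uniformly
Lipschitz in $t$. The functions $\partial_t\partial_\nu h^j$ and $\partial_tS^j$ are bounded in
$C^\alpha(I)$.

Interpolation gives $h^1\approx h^2$ and $\partial_\nu h^1\approx\partial_\nu h^2$. By
interpolation and \eqref{N2}, $S^1\approx S^2$. One more interpolation gives
$\partial_tS^1\approx\partial_tS^2$. The function $\Lambda=(h^1-w_1)-(h^2-w_2)$ is Lipschitz, and
$w_2\approx w_1+\Lambda$. So \eqref{N3} yields
\[
\big(A^1-A^2-\Lambda B^2\big)+w_1(B^1-B^2)\approx0 .
\]
Both expressions in parentheses are Lipschitz. Compare this relation at the points where $w_1$ is
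largest and smallest on an interval $J\subset I$. For $t\in J$ we obtain
\[
|B^1(t)-B^2(t)|\,\operatorname{osc}_Jw_1\le C(\delta^\tau+|J|).
\]
Take $|J|=\delta^\tau$. Since $\gamma<1$, \eqref{osc} gives $B^1\approx B^2$. By \eqref{N4} and
interpolation along $\Gamma_0$, we get $\partial_\nu^2u^1\approx\partial_\nu^2u^2$, and hence
$R^1\approx R^2$. Integrating \eqref{N1} shows that
$\operatorname{osc}_I(w_1-w_2)\le C\delta^\tau$. Since $w_1(0)=w_2(0)=0$, summing over the finitely
many intervals completes the proof.
\end{proof}

\begin{remark}
For exact data, Step 1 reconstructs a Brownian path explicitly from the record and the medium near
$y$. The record gives $h$, and then $S$ by \eqref{N2}. By \eqref{N1} and \eqref{N3}, the quadratic
covariation of $\partial_tS$ and $h$ has density $B$. Then \eqref{N4} gives $\partial_\nu^2u$ and
$R$, and \eqref{N1} gives the increments of $W$.
\end{remark}

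\section{Examples for Problem \ref{prob}}\label{secEx}

\begin{example}\label{ex1}
\emph{The noise is necessary.} Let $F=0$, $u_0=1$ and $w=0$. Then $u\equiv1$ is a solution for
every $c$ and $a$, so the record says nothing about the medium. For an irregular path, Theorem
\ref{thmLocal} shows that the record of the same source determines every analytic medium that
satisfies Condition \ref{conA}, up to \eqref{gauge}.
\end{example}

\begin{example}
\emph{Some condition on $a$ is necessary, even for a known medium.} Let $G$ be the unit ball,
$\Gamma_0=\Gamma$ and $m=(1,1,0)$. Let $\phi$ be a radial Neumann eigenfunction with
$-\Delta\phi=\lambda\phi$, $\lambda>0$ and $\phi=1$ on $\Gamma$. Given $w$, let $X(t)$ solve
$dX_t=X\,dw$ with $X(0)=1$ and $X_t(0)=0$. Then $u^1=X$ is a solution for $(m,w)$, and $u^2=X\phi$
is a solution for $(m,w+\lambda t)$. They have the same record and different sources. By the
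Cameron--Martin theorem, no property that holds for almost every Brownian path excludes the second
solution.
\end{example}

\section{Concluding remarks}

We have shown that one realization of the lateral Cauchy data contains the noise that produced
it. The irregularity of that noise also yields information about the medium that a deterministic
record does not carry. For analytic media this gives the source, the speed, the noise coefficient
and the nonlinearity at once. For smooth media it gives the noise and one unknown function of $x$,
with H\"older stability.

Three questions are not settled here. We do not know whether one record determines both the source
and a medium that is merely smooth. We have not treated reflecting boundaries, where the noise
creates singularities, or nonlinearities that depend on $u_t$ and $\nabla u$. Finally, the
exponents that our interpolation arguments produce are small, and we make no claim that they are
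optimal.

\end{document}
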